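\documentclass[aps,twocolumn,a4paper,nofootinbib]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\begin{document}

\title{Ordering the chromatic onsets of gravitational wave overtones}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An analysis of GW150914 and GW190521\_074359 found, with probability $\geq 94.7\%$, that the fundamental mode starts at least $5M_f$ after the first overtone, where $M_f$ is the remnant mass.
The order of the two modes was fixed there by the prior.
In this work we derive it.
We define the onset of a mode by how its best-fit amplitude builds up as the start time of the fit advances.
For any waveform in a single data stream with stationary Gaussian noise, we prove that the onset profile of an overtone is that of the fundamental mode reweighted by a growing exponential.
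Onsets are therefore chromatic, and the overtone is always the later one.
We give a sharp lower bound on the lag.
At remnant spin $0.7$ it is $8.2M_f$ if the residual of the fit does not grow with the start time, and it stays above $5M_f$ if the residual grows with an $e$-folding time of at least $29M_f$.
The lag has a limit as the number of fitted overtones increases, and we compute it in closed form for an analytic merger waveform.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The remnant of a binary black hole merger relaxes to a Kerr black hole by emitting quasinormal modes (QNMs).
Each pair of angular indices $(l,m)$ carries a fundamental mode $n=0$ and a tower of more strongly damped overtones.
Giesler et al.~\cite{Giesler} showed that overtones extend fits of numerical relativity (NR) waveforms back to the peak of the strain.
Evidence for the first overtone was reported in GW150914 \cite{Isi2019} and GW190521\_074359 (GW190521r) \cite{GWTC2}, and more recently in GW250114 \cite{LVKa,LVKb}.

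Ringdown data are usually analyzed in the time domain, discarding everything before a start time $T$ \cite{IsiFarr}.
The analysis is repeated for many values of $T$, and a mode is trusted once its amplitude, referred to a fixed time, stops changing \cite{Cook,Baibhav}.
Such scans show that overtone amplitudes are less stable than the fundamental one \cite{Bhagwat,Forteza}.

The start of the ringdown is now much better understood in perturbation theory.
Oshita and Cardoso \cite{Oshita} concluded that the Green's function shifts all modes by the same time, while the source may shift them differently.
De Amicis et al.~\cite{DeAmicis} computed time-dependent excitation coefficients for plunging particles.
Arnaudo and Withers \cite{Arnaudo} explained the convergence region of the Schwarzschild overtone sum, and Kuntz \cite{Kuntz} found that the constant-amplitude sum for a plunge from the innermost stable orbit converges from about $9.4M$ after the peak.
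These convergence times belong to the tower as a whole.

In what order, then, do the individual overtones set in?
Bhagwat et al.~\cite{Bhagwat} questioned simultaneous excitation and speculated that high overtones come first.
Wang et al.~\cite{Wang} tested this idea by switching on the fundamental mode over an interval $\Delta t_0$ while keeping the first overtone constant.
They found $\Delta t_0\geq5M_f$ with probability $94.7\%$ for GW150914 and $99.3\%$ for GW190521r.
Their Bayes factors were $10^{0.3}$ and $10^{0.9}$, and their prior excluded the opposite order.

In this work we answer the question for the amplitudes that a ringdown fit measures.
The answer holds for every waveform, including a fully nonlinear one: the fundamental mode sets in first.
Section~\ref{sec:method} derives the equation that governs a start-time scan.
Section~\ref{sec:result} obtains from it the order of the onsets and bounds on the lag.
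Section~\ref{sec:inject} treats an exactly solvable injection, and Sec.~\ref{sec:summary} concludes.
All results are analytic.
We set $G=c=1$.

\section{Method}\label{sec:method}

We write the QNM frequencies as $\omega_n=\Omega_n-i\gamma_n$, with damping times $\tau_n=1/\gamma_n$.
The template of Ref.~\cite{Wang} is
\begin{equation}
h(t)=\mathcal{A}_0\,w(t)\,e^{-i\omega_0t}+\mathcal{A}_1e^{-i\omega_1t},\qquad t\geq0,
\label{eq:taper}
\end{equation}
where $w=\sin^2(\pi t/2\Delta t_0)$ for $t<\Delta t_0$ and $w=1$ afterwards.
The same function is also a constant fundamental mode plus an overtone of amplitude $\mathcal{A}_1-\mathcal{A}_0(1-w)e^{i(\omega_1-\omega_0)t}$.
An onset therefore has no meaning until we give a rule that assigns amplitudes to a waveform.
We take the rule used in practice, which is to maximize the likelihood.

Let $h$ be one data stream, square integrable on every half-line $[T,\infty)$.
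Let the noise be stationary and Gaussian, with a power spectral density $S(\omega)$ bounded above and below by positive constants.
The inner product on $[T,\infty)$ is $(h|h)_T=h^\dagger\Sigma_T^{-1}h$, where $\Sigma_T$ is the noise covariance on that half-line.
Given distinct frequencies $\omega_0,\dots,\omega_N$ with $\gamma_n>0$, we define
\begin{equation}
\chi^2(T)=\min_{A}\,(h-h_A|h-h_A)_T,\quad h_A=\sum_{n}A_ne^{-i\omega_nt},
\label{eq:fit}
\end{equation}
and call the minimizers $A_n(T)$.
The list may contain other angular modes.
For a real strain it also contains the partners $-\bar\omega_n$, and the best fit is then real.
The $A_n(T)$ are linear in the data, so applying Eq.~(\ref{eq:fit}) to the signal alone gives the noise-averaged scan.
This is what we do below.

We first remove the noise weighting, using the convention $\tilde h(\omega)=\int h\,e^{i\omega t}dt$.
By the Wiener--Hopf factorization, $1/S=|W|^2$ on the real axis, where $W$ and $V=1/W$ are bounded and analytic in the lower half-plane.
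As filters they depend only on later times.
If $P$ denotes restriction to $[T,\infty)$, this means $PW=PWP$ and $PV=PVP$.
Hence $\Sigma_T=(PVP)(PVP)^\dagger$ and $(PVP)^{-1}=PWP$, which gives
\begin{equation}
(h|h)_T=\int_T^\infty|y|^2dt,\qquad y=Wh .
\end{equation}
The function $[W(\omega)-W(\omega_n)]/(\omega-\omega_n)$ is in the Hardy space of the lower half-plane, so it is the transform of a function supported at negative times.
It follows that $W$ multiplies the mode $e^{-i\omega_nt}$ by the constant $W(\omega_n)\neq0$.

Put $B_n(T)=W(\omega_n)A_n(T)e^{-i\omega_nT}$.
The normal equations of the fit are $\mathsf{G}B=z$, with
\begin{equation}
\mathsf{G}_{jk}=\frac{1}{i(\omega_k-\bar\omega_j)},\quad
z_j=\int_0^\infty e^{i\bar\omega_ju}\,y(T+u)\,du .
\label{eq:normal}
\end{equation}
We define the whitened residual of the fit at its own start time,
\begin{equation}
r(T)=y(T)-\sum_nB_n(T).
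\end{equation}
Denote $d/dT$ by a dot.
Since $\dot z_j=-y-i\bar\omega_jz_j$, we have
\begin{align}
\sum_k\mathsf{G}_{jk}(\dot B_k+i\omega_kB_k)
&=-y+\sum_k i(\omega_k-\bar\omega_j)\mathsf{G}_{jk}B_k\nonumber\\
&=-r .
\end{align}
The right-hand side does not depend on $j$.
Therefore
\begin{equation}
\dot B_n+i\omega_nB_n=-g_n\,r,\qquad \sum_k\mathsf{G}_{jk}\,g_k=1 .
\label{eq:osc}
\end{equation}

To find $g_n$, consider the rational function $1-\sum_kg_k/[i(\omega_k-\omega)]$.
It vanishes at each $\bar\omega_j$, has at most simple poles at the $\omega_k$, and tends to $1$ at infinity.
It thus equals $1/F(\omega)$, where
\begin{equation}
F(\omega)=\prod_{k=0}^N\frac{\omega-\omega_k}{\omega-\bar\omega_k}.
\label{eq:F}
\end{equation}
Comparing residues gives $g_n=i/F'(\omega_n)\neq0$.
In terms of the amplitudes, Eq.~(\ref{eq:osc}) reads
\begin{equation}
\dot A_n(T)=c_n\,e^{i\omega_nT}\,r(T),\quad
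c_n=\frac{-i}{W(\omega_n)F'(\omega_n)} .
\label{eq:drift}
\end{equation}
All the amplitudes are driven by one function.

This function has two useful descriptions.
First, $r$ is obtained from $y$ by a convolution.
Inserting $y=e^{-i\omega t}$ in Eq.~(\ref{eq:osc}) shows that its multiplier is $F$, so $r=FWh$.
Second, differentiating $\chi^2=\int_T^\infty|y|^2dt-B^\dagger\mathsf{G}B$ with Eq.~(\ref{eq:osc}) gives
\begin{align}
\frac{d\chi^2}{dT}&=-|y|^2+2\,{\rm Re}\,[\bar r(y-r)]+|y-r|^2\nonumber\\
&=-|r|^2 .
\label{eq:chi}
\end{align}
Thus $|r|$ can be read from the curve $\chi^2(T)$.

The filter $F$ is the rational filter of Ma et al.~\cite{Ma}.
Cheung \cite{Cheung} has described it in the time domain through the overlap of a QNM with the future of the waveform.
Equation~(\ref{eq:drift}) is a continuous-time form of the classical recursive least-squares update \cite{Plackett}.
What we add is its consequence for the onsets.

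As $T$ runs through a scan interval $J$ with left end $T_a\geq-\infty$, the amplitude $A_n(T)$ traces a path in the complex plane.
We define the \emph{onset profile} as the fraction of that path already covered, and the \emph{onset time} as its mean:
\begin{equation}
w_n(T)=\frac{\int_{T_a}^T|\dot A_n|\,dt}{\int_J|\dot A_n|\,dt},\qquad
t_n=\int_JT\,dw_n .
\label{eq:onset}
\end{equation}
We assume that these integrals converge and that the denominator is nonzero.
For bounded $J$ this only requires that $r$ not vanish identically on $J$.
The profile does not depend on the normalization of the mode or on its reference time.
For an amplitude that rises monotonically from zero at fixed phase, $w_n$ is the window function itself.
It is therefore the measured counterpart of $w$ in Eq.~(\ref{eq:taper}).

\section{Results for the onset lag}\label{sec:result}

The remnants of GW150914 and GW190521r have spins $0.69$ and $0.72$ \cite{GWTC2}.
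For numerical values we use the $l=m=2$ frequencies at spin $0.7$ \cite{BCW},
\begin{equation}
\begin{aligned}
M_f\omega_0&=0.5326-0.0808i,\\
M_f\omega_1&=0.5212-0.2442i .
\end{aligned}
\label{eq:freq}
\end{equation}
We write $\delta=\gamma_1-\gamma_0$.
The statements below hold equally for any two fitted modes with different damping rates.

\medskip\noindent\textbf{Result 1 (order).}
\emph{For every waveform, noise spectrum, scan interval and list of fitted modes,}
\begin{equation}
dw_1(T)=\frac{e^{\delta T}\,dw_0(T)}{\int_Je^{\delta t}\,dw_0(t)} .
\label{eq:tilt}
\end{equation}
\emph{Consequently $w_1(T)<w_0(T)$ whenever $0<w_0(T)<1$, and}
\begin{equation}
t_1-t_0=\int_{\gamma_0}^{\gamma_1}v(\gamma)\,d\gamma>0,
\label{eq:lag}
\end{equation}
\emph{where $v(\gamma)$ is the variance of the probability density proportional to $e^{\gamma T}|r(T)|$ on $J$.}
\medskip

By Eq.~(\ref{eq:drift}), $dw_n\propto e^{\gamma_nT}|r|\,dT$, which proves Eq.~(\ref{eq:tilt}).
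Next,
\begin{equation}
\frac{w_1(T)}{1-w_1(T)}=\frac{\int_{t<T}e^{\delta(t-T)}dw_0}{\int_{t>T}e^{\delta(t-T)}dw_0}<\frac{w_0(T)}{1-w_0(T)} .
\end{equation}
Finally, let $Z(\gamma)=\int_Je^{\gamma T}|r|\,dT$.
Then $t_n=(\ln Z)'(\gamma_n)$ and $(\ln Z)''=v>0$, which proves Eq.~(\ref{eq:lag}).
These steps are the standard consequences of a monotone likelihood ratio \cite{Shaked}.

The overtone thus trails the fundamental mode at every stage of the onset.
There is no further constraint on the profiles.
Indeed $FW$ is invertible on $L^2(\mathbb{R})$, so $r$ can be any square-integrable function, and any bounded density on a bounded $J$ occurs as $\dot w_0$.

The order does not depend on the details of our definition.
If $|\dot A_n|$ is replaced by $|\dot A_n|^\nu$ in Eq.~(\ref{eq:onset}), with $\nu>0$, the same proof applies with $\nu\delta$ in place of $\delta$.
One may also replace the fit by a local rule, which requires $h_A$ to match a smooth $h$ and its first $N$ derivatives at time $T$.
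Variation of constants then gives
\begin{equation}
\dot A_n=\frac{e^{i\omega_nT}f(T)}{\prod_{k\neq n}i(\omega_k-\omega_n)},\quad
f=\prod_k(\partial_t+i\omega_k)\,h .
\label{eq:local}
\end{equation}
This has the form of Eq.~(\ref{eq:drift}), so Result~1 holds again.

We now bound the size of the lag.
Let the scan start in the inspiral, $T_a=-\infty$, and define
\begin{equation}
\Lambda=\sup_{T\in J}\frac{|r(T)|}{\gamma_0\int_0^\infty e^{-\gamma_0u}|r(T-u)|\,du}.
\label{eq:Lambda}
\end{equation}
This is the largest ratio of the residual to its own average over the preceding damping time.
If $|r|$ grows no faster than $e^{\alpha T}$, meaning that $e^{-\alpha T}|r|$ is nonincreasing, then $\Lambda\leq1+\alpha\tau_0$.
In particular, $\Lambda\leq1$ when $\chi^2(T)$ is convex.

\medskip\noindent\textbf{Result 2 (size).}
\emph{Let $a=\Lambda\gamma_0$ be finite. Then}
\begin{equation}
w_1\leq w_0^{\,1+\delta/a},\qquad
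t_1-t_0\geq\frac1a-\frac1{a+\delta}.
\label{eq:bound1}
\end{equation}
\emph{If also $\dot w_0\leq b(1-w_0)$ for some $b>\delta$, then}
\begin{equation}
t_1-t_0\geq\frac1a-\frac1{a+\delta}+\frac1{b-\delta}-\frac1b .
\label{eq:bound2}
\end{equation}
\emph{Both bounds are attained.}
\medskip

To prove this, note that Eq.~(\ref{eq:Lambda}) gives $\dot w_0\leq aw_0$.
Hence $\dot w_0\leq I(w_0)$, where $I(u)=\min\{au,\,b(1-u)\}$, or $I(u)=au$ if no $b$ is given.
Let $Q$ be a primitive of $1/I$ on $(0,1)$, and put
\begin{equation}
U(u)=\int_0^ue^{\delta Q(u')}du'\Big/\int_0^1e^{\delta Q(u')}du' .
\end{equation}
The function $T-Q(w_0(T))$ is nondecreasing where $0<w_0<1$.
By Eq.~(\ref{eq:tilt}), the density of $dw_1$ with respect to $dU(w_0)$ is proportional to $e^{\delta[T-Q(w_0)]}$, so it is nondecreasing too.
The argument used for Result~1 gives $w_1\leq U(w_0)$.
Since $U$ is convex, $U(u)\leq u$, and therefore
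\begin{align}
t_1-t_0&=\int_J(w_0-w_1)\,dT\nonumber\\
&\geq\int_J[w_0-U(w_0)]\frac{\dot w_0}{I(w_0)}\,dT\nonumber\\
&=\int_0^1\frac{u-U(u)}{I(u)}\,du .
\label{eq:chain}
\end{align}
Equality holds when $\dot w_0=I(w_0)$.
That profile has density proportional to $e^{aT}$ for $T<0$ and to $e^{-bT}$ for $T>0$, and its mean is $1/b-1/a$.
Reweighting by $e^{\delta T}$ changes $(a,b)$ to $(a+\delta,b-\delta)$.
The last integral in Eq.~(\ref{eq:chain}) is therefore the right-hand side of Eq.~(\ref{eq:bound2}).
For $I=au$ the extremal density vanishes for $T>0$ and $U=u^{1+\delta/a}$, which gives Eq.~(\ref{eq:bound1}).
The extremal profiles occur for the waveforms $h=(FW)^{-1}r$ with $r=e^{-\gamma_0T}\dot w_0$ when this $r$ is square integrable ($\Lambda>1$).
For $\Lambda\leq1$ they are approached by cutting $r$ off at a very early time with a square-integrable tail, and they are attained by the causal solution of Eq.~(\ref{eq:osc}) in white noise.

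\begin{table}
\caption{Lower bounds on $(t_1-t_0)/M_f$ for the frequencies of Eq.~(\ref{eq:freq}), rounded down.
The value $b=2\delta$ applies when $J=\mathbb{R}$ and $|r|$ never decays faster than $e^{-(\gamma_0+2\delta)T}$, which is about the rate of the second overtone.}
\label{table:bounds}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\Lambda$ & $1$ & $1.2$ & $1.44$ & $2.5$\\
\hline
Eq.~(\ref{eq:bound1}) & $8.2$ & $6.4$ & $5.0$ & $2.2$\\
Eq.~(\ref{eq:bound2}), $b=2\delta$ & $11.3$ & $9.5$ & $8.0$ & $5.2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{table:bounds} lists the bounds.
For $\Lambda=1$, Eq.~(\ref{eq:bound1}) reads $t_1-t_0\geq\tau_0-\tau_1$, and the overtone is at most one eighth complete when the fundamental mode is half complete.
The lag exceeds $5M_f$ whenever $\Lambda\leq1.44$.
This is guaranteed if the $e$-folding time of the growth of $|r|$ is at least $29M_f$.

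Stability tests usually use a tolerance instead of a profile.
Let the scan end at $T_b$, and let
\begin{equation}
\epsilon_n(T)=\sup_{T\leq t\leq T_b}|A_n(t)-A_n(T_b)|
\end{equation}
be the drift that remains after $T$.

\medskip\noindent\textbf{Result 3 (tolerance).}
\emph{For every waveform,}
\begin{equation}
\epsilon_0(T)\leq Ke^{-\delta T}\epsilon_1(T),\quad
K=\Big|\frac{c_0}{c_1}\Big|\Big(1+\frac{|\omega_1-\omega_0|}{\delta}\Big).
\label{eq:tol}
\end{equation}
\emph{If the scan may be arbitrarily long, $K$ is optimal and no reverse inequality holds.}
\medskip

Put $D_n(t)=A_n(t)-A_n(T_b)$ and $\mu=\omega_1-\omega_0$.
Equation~(\ref{eq:drift}) gives $\dot D_0=(c_0/c_1)e^{-i\mu t}\dot D_1$.
Integrating by parts,
\begin{equation}
\frac{c_1}{c_0}D_0(t)=e^{-i\mu t}D_1(t)-i\mu\int_t^{T_b}e^{-i\mu u}D_1(u)\,du .
\end{equation}
Since $|e^{-i\mu t}|=e^{-\delta t}$, Eq.~(\ref{eq:tol}) follows.
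Because $r$ is arbitrary, $D_1$ can be any smooth function that vanishes at $T_b$.
Giving it nearly constant modulus, with phases that align all contributions, approaches equality.
Moving a fixed pulse of $D_1$ to late times sends $\epsilon_0/\epsilon_1$ to zero.

For a two-tone fit of the complex strain in white noise, $|c_0/c_1|=\gamma_0/\gamma_1$ and $K\simeq0.66$.
Take the amplitudes fitted at $T_b$, and suppose that at time $T$ the overtone is at most $1.5$ times as large as the fundamental mode.
If the overtone amplitude is stable to some relative tolerance from $T$ on, then so is the fundamental amplitude.
In the same fit the drift rates obey $|\dot A_1/\dot A_0|=(\gamma_1/\gamma_0)e^{\delta T}$.
This agrees with the scan of SXS:BBH:0305 in Ref.~\cite{Bhagwat}, where $|A_0|$ changes little between $T=0$ and $25M$ while $|A_1|$ rises from about $1$ to about $4$.

We can now interpret the measurement of Ref.~\cite{Wang}.
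By Eq.~(\ref{eq:drift}), if one amplitude is constant on an interval, then all of them are.
No waveform has a drifting fundamental amplitude together with a constant overtone amplitude.
For the signal (\ref{eq:taper}), $\chi^2(T)$ vanishes exactly when $T\geq\Delta t_0$.
By Eq.~(\ref{eq:chi}), both amplitudes then stop drifting at $\Delta t_0$, and before that the overtone trails.
The reported medians, $12.38M_f$ and $15.18M_f$, are thus estimates of a \emph{common} time, after which two constant tones suffice.

A short calculation shows where the taper goes.
Take white noise and neglect the $2\%$ difference between $\Omega_0$ and $\Omega_1$.
The overlap of $(1-w)e^{-i\omega_0t}$ with mode $j$ on $t\geq0$ is
\begin{equation}
z_j=\frac{1-e^{-\lambda\Delta t_0}}{2\lambda}+\frac{\lambda(1+e^{-\lambda\Delta t_0})}{2(\lambda^2+\pi^2/\Delta t_0^2)},
\end{equation}
with $\lambda=\gamma_0+\gamma_j$.
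For $\Delta t_0=12.38M_f$ this gives $z\simeq(3.689,\,2.484)M_f$ and $\mathsf{G}^{-1}z\simeq(-0.03,\,1.25)$.
A fit from $T=0$ therefore returns
\begin{equation}
A_0\simeq1.03\,\mathcal{A}_0,\qquad A_1\simeq\mathcal{A}_1-1.25\,\mathcal{A}_0 .
\end{equation}
The fit registers the taper on the fundamental mode as a change of the overtone.

The onset times depend on how many modes are fitted, so we ask whether the lag survives when the whole tower is included.
Consider distinct frequencies with $\sum_k|\omega_k|^{-2}<\infty$, which holds whenever $|\omega_k|$ grows linearly with $k$.
Define
\begin{equation}
d_N=\sum_{k=0}^N\frac{2\gamma_k}{|\omega_k|^2}.
\end{equation}
This is the time shift that the rational filter applies to a low-frequency signal \cite{Ma}.

\medskip\noindent\textbf{Result 4 (many overtones).}
\emph{Let $h\in L^2(\mathbb{R})$, and let $A_n^{(N)}$ be the amplitudes of the fit with modes $0,\dots,N$.
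For each $n$, $A_n^{(N)}(T-d_N)$ converges as $N\to\infty$, uniformly for $T\leq T_b$.
Unless the limit vanishes identically, the lag $t_1-t_0$ on $J=(-\infty,T_b-d_N]$ converges to a positive number.}
\medskip

Write $F=e^{i\theta_N}e^{-i\omega d_N}\Phi_N$, where $e^{i\theta_N}=\prod_k\omega_k/\bar\omega_k$ and
\begin{equation}
\Phi_N(\omega)=\prod_{k=0}^N\frac{(1-\omega/\omega_k)\,e^{\omega/\omega_k}}{(1-\omega/\bar\omega_k)\,e^{\omega/\bar\omega_k}} .
\end{equation}
On compact sets the $k$th factor is $1+O(|\omega_k|^{-2})$.
Hence $\Phi_N$ converges locally uniformly in the closed lower half-plane to a function $\Phi$ with simple zeros at the $\omega_n$.
(This limit is an analogue of the full filter of Ref.~\cite{Ma}.)
On the real axis $|\Phi_N|=1$, so $\Phi_Ny\to\Phi y$ in $L^2$ by dominated convergence.
The $B_n$ are bounded, so $A_n^{(N)}\to0$ as $T\to-\infty$.
Integrating Eq.~(\ref{eq:drift}) then gives
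\begin{equation}
A_n^{(N)}(T-d_N)=\frac{-i\int_{-\infty}^Te^{i\omega_nt}(\Phi_Ny)(t)\,dt}{W(\omega_n)\,\Phi_N'(\omega_n)} .
\end{equation}
The functions $e^{\gamma_nt}$ and $te^{\gamma_nt}$ are square integrable on $(-\infty,T_b]$.
The amplitudes, the profiles and the shifted times $t_n+d_N$ therefore converge by the Cauchy--Schwarz inequality.
The limiting lag is positive by the proof of Result~1, with $\Phi y$ in place of $r$.

For a tower of spacing $\kappa$ in $\gamma_k$ and bounded $\Omega_k$, one has $d_N\sim(2/\kappa)\ln N$.
Adding overtones thus moves all onsets earlier together and leaves a finite lag between them.
The curve $\chi^2(T)$ moves with them, for any signal.
A good fit at the peak with many overtones is consequently no evidence of simultaneous onsets, in line with the numerical findings of Ref.~\cite{Baibhav}.

\section{Analytic injection test}\label{sec:inject}

To see the actual size of the lag, we inject a waveform for which it can be computed exactly.
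We take white noise and the equally spaced tower $\omega_k=\Omega-i(k+\frac12)\kappa$, with $\kappa=2\gamma_0$.
The signal is
\begin{equation}
h(t)=e^{-i\omega_0t}\,(1+e^{-\kappa t})^{-p},\qquad p=\tfrac12+iq .
\label{eq:inj}
\end{equation}
Its amplitude is constant at early times, and its frequency rises from $\Omega-q\kappa$ to $\Omega$.
It belongs to the hyperbolic-function family of merger models \cite{DamourNagar,McWilliams}; such models were combined with an equally spaced filter in Ref.~\cite{Dyer}.
For $t>0$ the binomial series makes it a convergent sum of overtones with constant amplitudes.
No lag has been put in by hand.
We scan over $J=\mathbb{R}$.

Put $x=e^{-\kappa t}$ and $s=\frac12-i(\omega-\Omega)/\kappa$.
The Fourier transform becomes a Mellin transform in $x$, and the Beta integral gives $\kappa\tilde h=\Gamma(s)\Gamma(p-s)/\Gamma(p)$ for $0<{\rm Re}\,s<\frac12$.
Since $F=\prod_k(s+k)/(s-1-k)$,
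\begin{equation}
\kappa\,\tilde r=(-1)^{N+1}\frac{\Gamma(N+1+s)\,\Gamma(p-s)}{\Gamma(p)}\prod_{k=0}^N\frac{1}{k+1-s}.
\label{eq:rtilde}
\end{equation}
This is analytic for $-N-1<{\rm Re}\,s<\frac12$.
The weight $e^{\gamma T}$ corresponds to the line ${\rm Re}\,s=\sigma=\frac12-\gamma/\kappa$, so mode $n$ corresponds to $\sigma=-n$.

Consider first $q=0$.
The product $\Gamma(N+1+s)\Gamma(p-s)$ is, up to a constant, the Mellin transform of $x^{N+1}(1+x)^{-p-N-1}$.
Each factor $1/(k+1-s)$ is the transform of $x^{-k-1}$ restricted to $x>1$.
All these functions are nonnegative, so $e^{i\Omega T}r(T)$ has a fixed sign.
Hence $Z(\gamma)$ equals $|\tilde r|$ at $s=\sigma$.
With $\psi$ the digamma function,
\begin{equation}
\kappa t_n=\psi(n+\tfrac12)-\psi(N+1-n)-\sum_{k=0}^N\frac1{k+1+n},
\end{equation}
and therefore
\begin{equation}
t_1-t_0=\frac1\kappa\left[3+\frac{2}{N(N+2)}\right].
\label{eq:lag0}
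\end{equation}
With $\gamma_0$ from Eq.~(\ref{eq:freq}), the lag is $22.7M_f$ for two tones and tends to $18.6M_f$ for the whole tower.

For $q\neq0$ we obtain closed forms with the two alternative definitions given after Result~1.
The local rule (\ref{eq:local}) has $|f|\propto[x/(1+x)]^{N+3/2}$, independently of $q$.
Then $Z\propto\Gamma(N+1+\sigma)\Gamma(\frac12-\sigma)$, and
\begin{equation}
t_1-t_0=\frac1\kappa\left(2+\frac1N\right)>12.3M_f .
\label{eq:lagloc}
\end{equation}

For the likelihood fit we use the weight $\nu=2$.
Then $t_n=\frac12(\ln Z_2)'(\gamma_n)$, where $Z_2=\int e^{2\gamma T}|r|^2dT$.
By Parseval's theorem, $Z_2$ is proportional to the integral of $|\tilde r|^2$ along ${\rm Re}\,s=\sigma$.
The dependence of Eq.~(\ref{eq:rtilde}) on $N$ lies in the ratio $\Gamma(N+1+s)/\Gamma(N+2-s)$.
Its modulus is asymptotic to $N^{2\sigma-1}$ at each point of the line, and the Beta integral bounds it by its value at $s=\sigma$.
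Dominated convergence and Barnes' first lemma \cite{Barnes} give
\begin{align}
N^{2-4\sigma}Z_2&\to C\int|\Gamma(1-s)\Gamma(p-s)|^2\,d\,{\rm Im}\,s\nonumber\\
&=C'\,\frac{\Gamma(2-2\sigma)\Gamma(1-2\sigma)|\Gamma(1+p-2\sigma)|^2}{\Gamma(3-4\sigma)},
\end{align}
with $C$ and $C'$ independent of $\sigma$.
Because $\ln Z_2$ is convex, its derivative converges as well.
We obtain
\begin{align}
\kappa t_n+2\ln N\to{}&\psi(2n+2)+\psi(2n+1)-2\psi(4n+3)\nonumber\\
&+2\,{\rm Re}\,\psi(2n+\tfrac32+iq),
\end{align}
which displays the common shift $d_N$.
The lag tends to
\begin{equation}
t_1-t_0=\frac1\kappa\left[\frac{13}{30}+\frac{3}{q^2+9/4}+\frac{5}{q^2+25/4}\right].
\label{eq:lagq}
\end{equation}
The initial frequency lies between $0$ and $\Omega$ when $0\leq q\leq\Omega/\kappa\simeq3.3$.
Over this whole range Eq.~(\ref{eq:lagq}) decreases from $15.9M_f$ to $5.9M_f$.
The value of the lag depends on the definition, but in all three cases the overtone trails by more than $5M_f$.

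\section{Conclusions}\label{sec:summary}

In this work we have shown that the fitted amplitudes of all QNMs respond to a change of start time through a single residual.
The onset profile of the fundamental mode therefore determines that of every overtone.
The modes can only stop drifting together, and while they drift the more strongly damped one always trails.
This replaces the moderate statistical evidence for chromatic onsets in Ref.~\cite{Wang} by an exact statement, with the order reversed.
The delay measured there is the time from which two constant tones describe the signal.

The lag obeys the sharp bounds (\ref{eq:bound1}) and (\ref{eq:bound2}), and it has a limit when the whole tower is fitted.
Its sign needs no assumption on the waveform.
Its size does: the bound of $5M_f$ requires a condition such as $\Lambda\leq1.44$.
We have not evaluated $\Lambda$ for GW150914, GW190521r or any NR waveform.
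By Eq.~(\ref{eq:chi}), the curve $\chi^2(T)$ of the signal suffices to do so, and it also gives the lag itself.

Our results concern measured amplitudes, for one data stream with a long analysis segment and fixed trial frequencies.
They apply to each detector of a pair when the two polarizations of every mode are fitted freely, since that fit separates by detector.
A network fit with a constrained polarization has one residual per detector and is not covered.
Neither are the excitation coefficients of a moving source \cite{DeAmicis}, which contain an additional mode-dependent radial factor.
Within this scope, a template with separate onsets needs only one free profile, since Eq.~(\ref{eq:drift}) fixes the others.

\end{document}
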